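\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\pvd}{\mathsf{pvd}}
\DeclareMathOperator{\dg}{dg}

\theoremstyle{plain}
\newtheorem{IntroThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\title{Twisted preprojective models for higher cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G80, Secondary 16E45, 18G35}
\keywords{cluster tilting, Amiot's conjecture, twisted Calabi--Yau algebras, dg preprojective algebras}

\begin{document}

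\begin{abstract}
We give a normal form for minimal complete dg path algebras whose Yoneda
algebra is graded Frobenius of parameter $d+1$, for every $d\geq1$ and over
every field. The algebra is recovered from the upper half of its generators,
a possibly nonlinear automorphism, and a twisted hyperpotential. Combined with
Tomonaga's cluster Morita theorem, this proves a twisted form of Amiot's
conjecture in all dimensions and all characteristics, with no Calabi--Yau
hypothesis. We identify the automorphism with the Serre twist on the
endomorphism algebra of the cluster tilting object. For $d\geq4$, every Serre
twist occurs, and every model degenerates to a weight-graded one with the same
zeroth cohomology.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\C$ be a locally finite pretriangulated dg category over a field $k$,
with $H^0\C$ idempotent complete, and let $U$ be a $d$-cluster tilting object.
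Tomonaga's cluster Morita theorem \cite{Tom26} recovers $\C$ from the
connective dg algebra $A=\tau^{\leq0}\End_\C(U)$ as
\[
\C\simeq\C_{d,\dg}(A):=\per_{\dg}A/^{\mathbb L}\pvd_{\dg}A.
\]
To describe all pairs $(\C,U)$, it therefore suffices to describe the dg
algebras $A$ that occur. They are called $d$-stable.

Amiot's conjecture \cite[Question~2.20]{Ami11} predicts that quivers with
potential provide the description in the $2$-Calabi--Yau case. In
characteristic zero, a right $d$-Calabi--Yau structure on $\C$ makes $A$ a
deformed dg preprojective algebra. This was proved by Keller and Liu
\cite{KL23} for pseudo-compact enhancements and by Tomonaga in general, in both
cases through Van den Bergh's structure theorem \cite{VdB15}. Without these
hypotheses, Tomonaga characterizes $d$-stability by the quadratic part of the
differential. He determines the form of the whole differential for $d=1$ and
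$d=2$, where it gives deformed mesh algebras and twisted Ginzburg algebras. We
determine it for every $d$.

\subsection*{The normal form}

Let $L$ and $M$ be finite sets of arrows on the same vertices, with
\[
\tfrac{1-d}2<|x|\leq0\quad(x\in L),\qquad |y|=\tfrac{1-d}2\quad(y\in M).
\]
Put $B=\widehat{kL}$ and $B'=\widehat{k(L\sqcup M)}$. Suppose that $B'$ carries
a minimal differential $\partial$ and that $\theta$ is a dg automorphism of $B$.
Adjoin an arrow $x^*$ of degree $1-d-|x|$ for each $x\in L$ and an arrow $t_v$
of degree $-d$ for each vertex $v$. With $t=\sum_vt_v$, set
\begin{equation}\label{eq:model}
\begin{aligned}
\partial t&=\omega+\sum_{x\in L}\bigl(xx^*-(-1)^{|x||x^*|}x^*\theta(x)\bigr),\\
\partial x^*&=\rho_x-(-1)^{|x|}\sum_{z\in L}D_x(\partial z,z^*).
\end{aligned}
\end{equation}
Here $D_x$ is a cyclic derivative twisted by $\theta$. The elements
$\omega,\rho_x\in B'$ satisfy two linear equations and a nondegeneracy condition
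on $M$ (Definition~\ref{def:datum}). We call the resulting dg algebra
$\Pi=\Pi_{d+1}(B',\theta,\omega,\rho)$ a \emph{twisted dg preprojective algebra}
of dimension $d+1$.

\begin{IntroThm}[Normal form]\label{thm:intro-normal}
Let $k$ be any field and let $d\geq1$. The Yoneda algebra of a minimal complete
dg path algebra $A$ is graded Frobenius of parameter $d+1$ if and only if $A$ is
isomorphic to a twisted dg preprojective algebra of dimension $d+1$.
\end{IntroThm}

The theorem does not require $H^0A$ to be finite dimensional. It is a twisted
analogue of Van den Bergh's theorem that holds in every characteristic.

For even $d$ we have $M=\varnothing$, and \eqref{eq:model} is a twisted version
of Keller's deformed Calabi--Yau completion of $B$ \cite{Kel11}, which extends
Ginzburg's construction \cite{Gin06}. The family $(\rho_x)$ generalizes
Ladkani's hyperpotentials \cite{Lad14}. Splitting the generators at the middle
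degree is familiar from the Darboux theorem of Brav, Bussi and Joyce
\cite{BBJ19}. The idea of solving recursively for the twist and the dual arrows
comes from the case $d=2$ \cite[Theorem~6.9]{Tom26}. In that case $B$ has zero
differential and $M$ is empty. The additional point in general is that the
single equation $\partial^2t=0$ forces $\theta$ to commute with $\partial$ and
determines every term of $\partial x^*$ outside $B'$.

\subsection*{Realization of cluster categories}

Call a finite-dimensional algebra $\Lambda$ \emph{elementary} if
$\Lambda/\rad\Lambda$ is a product of copies of $k$. Over an algebraically
closed field this just means basic. For an automorphism $\sigma$ of $\Lambda$,
let $\Lambda_\sigma$ be the regular bimodule with its right action twisted by
$\sigma$.

\begin{IntroThm}[Twisted realization in all dimensions]\label{thm:intro-realization}
Let $\C$ be a locally finite pretriangulated dg $k$-category with $H^0\C$
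idempotent complete. Let $U$ be a $d$-cluster tilting object such that
$\Lambda=\End_{H^0\C}(U)$ is elementary.
\begin{enumerate}
\item There are a twisted dg preprojective algebra $\Pi$ of dimension $d+1$ with
$H^0\Pi\cong\Lambda$ and a quasi-equivalence $\C_{d,\dg}(\Pi)\simeq\C$ taking
$\Pi$ to $U$. Conversely, every such $\Pi$ with finite-dimensional $H^0\Pi$
gives a pair $(\C,U)$ of this kind.
\item If $d\geq2$, then $\theta$ induces an automorphism $\overline\theta$ of
$\Lambda$, and there is an isomorphism of $\Lambda$-bimodules
\[
\Hom_{H^0\C}(U,U[d])\cong\Lambda_{\overline\theta}\otimes_\Lambda D\Lambda.
\]
In particular, $\overline\theta$ is inner if $H^0\C$ is $d$-Calabi--Yau.
\end{enumerate}
\end{IntroThm}

For $d\geq4$, the algebra $\Lambda$ depends only on $B$. This has two
consequences.

\begin{IntroThm}[Degeneration and prescribed twists]\label{thm:intro-high}
Let $d\geq4$.
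\begin{enumerate}
\item A locally finite $d$-stable dg algebra $A$ with $H^0A$ elementary admits
a one-parameter family of $d$-stable dg algebras $\Pi_s$ with the following
properties. We have $\Pi_s\simeq A$ for $s\neq0$ and $H^0\Pi_s\cong H^0A$ for
all $s$. The differential of $\Pi_0$ is homogeneous for nonnegative weights on
the arrows, with every $t_v$ of weight two.
\item Every elementary algebra $\Lambda$, together with any outer automorphism
class, occurs as $(\Lambda,[\overline\theta])$ in
Theorem~\ref{thm:intro-realization}.
\end{enumerate}
\end{IntroThm}

For the trivial class, (2) is contained in a theorem of Ladkani \cite{Lad16}.
Part (2) also shows that linear twists, as in the twisted superpotentials of
\cite{BSW10}, are not sufficient (Example~\ref{ex:nonlinear}).

These results extend the structure theory of \cite{Tom26}. They fall short of
Amiot's conjecture in its original, untwisted form, because we do not determine
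when $\theta$ can be removed.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} recalls the results of \cite{Tom26} that we use and
proves three lemmas on twisted commutators. Section~\ref{sec:normal} proves
Theorem~\ref{thm:intro-normal}. Section~\ref{sec:cluster} proves
Theorems~\ref{thm:intro-realization} and~\ref{thm:intro-high}.

\subsection*{Conventions}
The field $k$ is arbitrary, $D=\Hom_k(-,k)$, and modules are right modules.
Graded quivers are finite, with arrows in nonpositive degrees. An arrow
$x\colon u\to v$ satisfies $x=e_vxe_u$, and $R$ is the span of the vertex
idempotents. The algebra $\widehat{kQ}$ is completed by path length in each
degree. Algebra maps and derivations are continuous. A differential is
\emph{minimal} if it kills $R$ and sends each arrow to a series of paths of
length at least two.

Let $f$ be a graded endomorphism of $\widehat{kQ}$ that permutes the vertex
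idempotents and preserves the arrow ideal. If the linear part of $f$ is
bijective, then $f$ is an automorphism, by induction on length. We use this
without further comment.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stable dg algebras and their minimal models}

Let $A=(\widehat{kQ},\partial)$ be minimal. Consider the following condition.
\begin{enumerate}
\item[(F$_d$)] All arrows have degree at least $-d$. There is a permutation
$\tau$ of the vertices such that the arrows of degree $-d$ are
$t_v\colon\tau(v)\to v$, one for each $v$. Write the quadratic part of
$\partial t$, where $t=\sum_vt_v$, as
\[
\partial_2t=\sum_g g\,g^\dagger,
\]
with $g$ running over the remaining arrows. Then the elements $g^\dagger$ form
a basis of the span of those arrows.
\end{enumerate}
This is the quiver case of conditions (M1)--(M3) of \cite[Section~6]{Tom26}.

\begin{Thm}[{\cite{Tom26}}]\label{thm:input}
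Let $d\geq1$.
\begin{enumerate}
\item A minimal complete dg path algebra $A$ satisfies {\rm(F$_d$)} if and only
if $\Ext^*_A(R,R)$ is graded Frobenius of parameter $d+1$. If $H^0A$ is finite
dimensional, then $A$ is locally finite, and {\rm(F$_d$)} is equivalent to
$d$-stability.
\item A locally finite $d$-stable dg algebra with elementary $H^0$ is
quasi-isomorphic to a minimal complete dg path algebra satisfying {\rm(F$_d$)}.
\item For $(\C,U)$ as in the introduction, $A=\tau^{\leq0}\End_\C(U)$ is
$d$-stable, and there is a quasi-equivalence $\C_{d,\dg}(A)\simeq\C$ taking $A$
to $U$. Conversely, if $A$ is locally finite and $d$-stable, then
$(\C_{d,\dg}(A),A)$ is such a pair, with endomorphism algebra $H^0A$.
\item Let $A$ be locally finite and $d$-stable. Each finite-dimensional
$H^0A$-module $X$ is perfect of projective dimension at most $d+1$, and
$\Ext^i_A(X,A)=0$ for $i\neq d+1$. The functor $\Ext^{d+1}_A(-,A)$ is a duality
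between finite-dimensional right and left $H^0A$-modules.
\end{enumerate}
\end{Thm}

Parts (1) and (2) are the quadratic recognition theorem and the structure result
that follows it. Part (3) is the cluster Morita theorem together with the
fundamental domain theorem. Part (4) is the Auslander correspondence.

\subsection{Twisted commutators}

Let $L$ be a set of arrows of a graded quiver $Q$, and put
$B=\widehat{kL}\subseteq A=\widehat{kQ}$. Let $\theta$ be a graded automorphism
of $B$ with $\theta(e_v)=e_{\tau(v)}$ for a permutation $\tau$. For an
$R$-subbimodule $P\subseteq A$ and an arrow $x\colon u\to v$ in $L$, write
\[
P^\tau=\bigoplus_w e_wPe_{\tau(w)},\qquad P^x=e_uPe_{\tau(v)}.
\]
For homogeneous $b\in e_vBe_u$ and $p\in e_uAe_{\tau(v)}$, put
\[
[b,p]_\theta=bp-(-1)^{|b||p|}p\,\theta(b)\in A^\tau.
\]
If $b$ is a path and $x\in L$, put
\[
D_x(b,p)=\sum_{b=axc}(-1)^{|a|(|x|+|c|+|p|)}\,c\,p\,\theta(a)\in A^x,
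\]
where the sum runs over the occurrences of $x$ in $b$. Extend $D_x$ linearly and
continuously in $b$.

\begin{Lem}\label{lem:leibniz}
If $b$ lies in the arrow ideal of $B$, then
$[b,p]_\theta=\sum_{x\in L}[x,D_x(b,p)]_\theta$.
\end{Lem}
\begin{proof}
Expanding both sides gives
\[
[ab,p]_\theta=[a,bp]_\theta+(-1)^{|a|(|b|+|p|)}[b,p\,\theta(a)]_\theta.
\]
The assertion follows for paths by induction on length, and in general by
continuity.
\end{proof}

\begin{Lem}\label{lem:derivative}
Let $\partial$ be a degree-one derivation of $A$ that kills $R$ and preserves
$B$. For $x\in L$ and homogeneous $p\in A^x$,
\[
\partial[x,p]_\theta=[\partial x,p]_\theta+(-1)^{|x|}[x,\partial p]_\theta
+(-1)^{(|x|+1)|p|}\,p\,(\theta\partial x-\partial\theta x).
\]
\end{Lem}
\begin{proof}
Both sides equal
\[
(\partial x)p+(-1)^{|x|}x\,\partial p-(-1)^{|x||p|}(\partial p)\theta(x)
-(-1)^{(|x|+1)|p|}p\,\partial\theta(x).\qedhere
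\]
\end{proof}

The next lemma takes the place of the averaging arguments available in
characteristic zero. Let $N$ be a set of arrows disjoint from $L$. Let $P$ be
the closed span of the paths having exactly one arrow in $N$ and all other
arrows in $L$. Let $P_0\subseteq P$ be the closed span of those paths whose
leftmost arrow belongs to $N$.

\begin{Lem}[Unique decomposition]\label{lem:decomposition}
The map
\[
\Bigl(\bigoplus_{x\in L}P^x\Bigr)\oplus P_0^\tau\longrightarrow P^\tau,\qquad
\bigl((p_x),q\bigr)\longmapsto\sum_x[x,p_x]_\theta+q,
\]
is bijective. If $\theta$ is linear on the arrows, an element of length $r+1$
comes from elements $p_x$ of length $r$ and an element $q$ of length $r+1$.
\end{Lem}
\begin{proof}
Splitting off the leftmost arrow shows that $((p_x),q)\mapsto\sum_xxp_x+q$ is
bijective. Under this identification, the map in the statement becomes the
endomorphism $1-\gamma$ of $P^\tau$, where
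\[
\gamma(xp)=(-1)^{|x||p|}p\,\theta(x),\qquad\gamma(P_0^\tau)=0.
\]
The operator $\gamma$ does not decrease length. It lowers by one the number of
arrows to the left of the arrow from $N$. Hence $\gamma$ is nilpotent on each
quotient of $P^\tau$ by the length filtration. So $1-\gamma$ is invertible on
these quotients and on their limit. If $\theta$ is linear, then $\gamma$
preserves length.
\end{proof}

\section{Twisted dg preprojective algebras}\label{sec:normal}

\subsection{The construction}

\begin{Def}\label{def:datum}
Let $L$, $M$, $B$ and $B'$ be as in the introduction, and let $\partial$ be a
minimal differential on $B'$. For degree reasons, $\partial$ sends $L\sqcup M$
into $B$. Let $\theta$ be a dg automorphism of $B$ with
$\theta(e_v)=e_{\tau(v)}$. A \emph{$\theta$-twisted hyperpotential} consists of
\[
\omega\in(B')^\tau\ \text{ of degree }1-d,\qquad
\rho_x\in(B')^x\ \text{ of degree }2-d-|x|\quad(x\in L),
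\]
all of length at least two, subject to the following conditions.
\begin{enumerate}
\item[(H1)] $\partial\omega+\sum_{x\in L}(-1)^{|x|}[x,\rho_x]_\theta=0$.
\item[(H2)] $\partial\rho_x+\sum_{z\in L}(-1)^{|z|}D_x(\partial z,\rho_z)=0$ for
all $x\in L$.
\item[(H3)] The quadratic part of $\omega$ is $\sum_{y\in M}y\,y^\dagger$ for a
basis $(y^\dagger)$ of the span of $M$.
\end{enumerate}
For $x\colon u\to v$ in $L$, adjoin $x^*\colon\tau(v)\to u$ of degree
$1-d-|x|$. For each vertex $v$, adjoin $t_v\colon\tau(v)\to v$ of degree $-d$.
Then $\Pi_{d+1}(B',\theta,\omega,\rho)$ is the resulting complete path algebra,
with $\partial$ extended by \eqref{eq:model} and $\partial t_v=e_v\,\partial t$.
\end{Def}

In this subsection, $P$ is formed with $N=\{x^*\mid x\in L\}$.

\begin{Prop}\label{prop:construction}
Let $\omega$ and $\rho_x$ have the degrees, endpoints and lengths prescribed in
Definition~\ref{def:datum}. The derivation \eqref{eq:model} squares to zero if
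and only if {\rm(H1)} and {\rm(H2)} hold. It is then minimal, and it satisfies
{\rm(F$_d$)} if and only if {\rm(H3)} holds.
\end{Prop}
\begin{proof}
Since $\theta$ commutes with $\partial$, Lemmas~\ref{lem:leibniz}
and~\ref{lem:derivative} give
\begin{align*}
\partial^2t
&=\partial\omega+\sum_x\Bigl[x,\ (-1)^{|x|}\partial x^*
+\sum_zD_x(\partial z,z^*)\Bigr]_\theta\\
&=\partial\omega+\sum_x(-1)^{|x|}[x,\rho_x]_\theta.
\end{align*}
Thus $\partial^2t=0$ is equivalent to (H1).

Write $\partial^2x^*=p_x+b_x$ with $p_x\in P$ and $b_x\in B'$. The element $p_x$
does not depend on $\omega$ or $\rho$, so we may compute it with
$\omega=\rho=0$. In that case $\partial^2t=0$, and $\partial^2$ is a derivation
of even degree that kills $B$. Hence
\[
0=\partial^2(\partial t)=\sum_x[x,p_x]_\theta,
\]
and Lemma~\ref{lem:decomposition} gives $p_x=0$.

To compute $b_x$, consider a term $c\,z^*\theta(a)$ of $D_x(\partial z,z^*)$.
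The $B'$-component of its differential is $(-1)^{|c|}c\,\rho_z\theta(a)$. We
have $|\rho_z|=|z^*|+1$ and $|a|+|c|=|z|+1-|x|$. So the $B'$-component of
$\partial D_x(\partial z,z^*)$ is $(-1)^{|z|+1-|x|}D_x(\partial z,\rho_z)$. It
follows that $b_x$ is the left side of (H2).

Minimality holds because $\omega$, $\rho_x$ and $\partial z$ have length at
least two. Let $\theta_1$ be the linear part of $\theta$. A path of length two
and degree $1-d$ in $B'$ has both arrows in $M$. Therefore
\[
\partial_2t=\sum_{x\in L}x\,x^*-\sum_{x\in L}(-1)^{|x||x^*|}x^*\theta_1(x)
+\sum_{y\in M}y\,y^\dagger
\]
with each $y^\dagger$ in the span of $M$. As $\theta_1$ is bijective, (F$_d$) is
equivalent to (H3).
\end{proof}

\begin{Ex}[Small dimensions]
For $d=1$ we have $L=\varnothing$, and $\partial t=\omega$ is a deformed mesh
relation. For $d=2$ we have $M=\varnothing$ and $\omega=0$. The only condition
is $\sum_xx\rho_x=\sum_x\rho_x\theta(x)$, and $\Pi$ is the twisted Ginzburg
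algebra of \cite{Tom26}.

For $d=3$, the arrows of $L$ have degree zero, and the arrows $y\in M$ impose
relations $r_y=\partial y$. Lemma~\ref{lem:decomposition} with $N=M$ shows that
$\rho$ is determined by (H1). For instance, take one vertex,
$\theta=\mathrm{id}$ and $\omega=\sum_yy^2$. Then $\rho_x=-\sum_yD_x(r_y,y)$,
and (H2) reads $\sum_yD_x(r_y,r_y)=0$. In characteristic different from two,
this says that all cyclic derivatives of $\sum_yr_y^2$ vanish.
\end{Ex}

\subsection{The normal form}

Let $A=(\widehat{kQ},\partial)$ be minimal and satisfy (F$_d$). Divide the
arrows other than the $t_v$ into sets $L$, $M$ and $N$, according as their
degree is greater than, equal to, or less than $\frac{1-d}2$. Define $B$, $B'$
and $P$ as before.

A path containing some $t_v$ has degree at most $-d$. A path containing an arrow
of $N$ and a second arrow of $M\sqcup N$ has degree less than $1-d$. Hence
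\begin{equation}\label{eq:degree}
A^{\geq1-d}\subseteq B'\oplus P.
\end{equation}
In particular, $\partial t=\omega+\Omega$ with $\omega\in(B')^\tau$ and
$\Omega\in P^\tau$.

\begin{Thm}[Normal form]\label{thm:normal}
There are a unique graded automorphism $\theta$ of $B$ with
$\theta(e_v)=e_{\tau(v)}$ and unique elements $x^*\in P^x$ of degree $1-d-|x|$
such that
\begin{equation}\label{eq:Omega}
\Omega=\sum_{x\in L}[x,x^*]_\theta.
\end{equation}
The automorphism $\theta$ commutes with $\partial$. Replacing the arrows of $N$
by the elements $x^*$ identifies $A$ with $\Pi_{d+1}(B',\theta,\omega,\rho)$ for
a $\theta$-twisted hyperpotential $(\omega,\rho)$.
\end{Thm}
\begin{proof}
Put $\varepsilon_x=(-1)^{|x|(1-d-|x|)}$.

\emph{Linear terms.} By (F$_d$), the elements $x^\dagger$ with $x\in L$ form a
basis of the span of $N$. Likewise, the elements $n^\dagger$ with $n\in N$ form
a basis of the span of $L$. So there is a unique expression
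\[
\sum_{n\in N}n\,n^\dagger=-\sum_{x\in L}\varepsilon_x\,x^\dagger\theta_1(x),
\]
and the $\theta_1(x)$ form a basis of the span of $L$. If $x\colon u\to v$, then
$x^\dagger\in e_uAe_{\tau(v)}$. Thus $\theta_1(x)$ lies in
$e_{\tau(v)}Be_{\tau(u)}$ and has degree $|x|$. We obtain a linear automorphism
$\theta_1$ of $B$, and the quadratic part of $\Omega$ is
$\sum_x[x,x^\dagger]_{\theta_1}$.

\emph{Higher terms.} Let $r\geq2$. Suppose that $x^*$ and $\theta$ have linear
parts $x^\dagger$ and $\theta_1$ and satisfy \eqref{eq:Omega} up to length $r$.
By Lemma~\ref{lem:decomposition} for $\theta_1$, the part of
$\Omega-\sum_x[x,x^*]_\theta$ of length $r+1$ has a unique expression
\begin{equation}\label{eq:correction}
\sum_x[x,p_x]_{\theta_1}+\sum_xx^\dagger c_x,
\end{equation}
where $p_x\in P^x$ and $c_x\in B$ have length $r$. The element $c_x$ has the
same degree and endpoints as $\theta_1(x)$. Replace $x^*$ by $x^*+p_x$ and
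$\theta(x)$ by $\theta(x)-\varepsilon_xc_x$. This changes
$\sum_x[x,x^*]_\theta$ by \eqref{eq:correction} and by terms of length at least
$r+2$. The corrections therefore converge to a solution of \eqref{eq:Omega}.

Any solution has linear parts $x^\dagger$ and $\theta_1$. If two solutions first
differed in length $r$, their difference would give a nontrivial expression
\eqref{eq:correction} equal to zero. This proves uniqueness.

\emph{The differential.} The substitution $x^\dagger\mapsto x^*$, fixing $L$,
$M$ and the $t_v$, is an automorphism of the graded algebra $A$. It preserves
$P$ and the length filtration. We may thus regard the $x^*$ as the arrows of
$N$. For degree reasons, $\partial$ sends $L\sqcup M$ into $B$. By
\eqref{eq:degree},
\[
\partial x^*=\lambda_x+\rho_x,\qquad\lambda_x\in P^x,\quad\rho_x\in(B')^x.
\]
By Lemmas~\ref{lem:leibniz} and~\ref{lem:derivative}, the $P$-component of the
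equation $\partial^2t=0$ is
\[
\sum_x\Bigl[x,\ (-1)^{|x|}\lambda_x+\sum_zD_x(\partial z,z^*)\Bigr]_\theta
+\sum_x(-1)^{(|x|+1)|x^*|}x^*(\theta\partial x-\partial\theta x)=0.
\]
The second sum lies in $P_0^\tau$. Lemma~\ref{lem:decomposition} now gives
\[
\theta\partial x=\partial\theta x,\qquad
\lambda_x=-(-1)^{|x|}\sum_zD_x(\partial z,z^*)\qquad(x\in L).
\]
Hence $\theta$ is a dg automorphism, and $\partial$ has the form
\eqref{eq:model}. By minimality, $\omega$ and $\rho_x$ have length at least two.
Proposition~\ref{prop:construction} yields (H1)--(H3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-normal}]
By Theorem~\ref{thm:input}(1), the Frobenius condition is equivalent to (F$_d$).
Apply Proposition~\ref{prop:construction} and Theorem~\ref{thm:normal}.
\end{proof}

\section{Cluster categories of twisted dg preprojective algebras}\label{sec:cluster}

\subsection{Realization and the Serre twist}

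\begin{proof}[Proof of Theorem~\ref{thm:intro-realization}(1)]
By Theorem~\ref{thm:input}(2) and (3), $\tau^{\leq0}\End_\C(U)$ is
quasi-isomorphic to a minimal complete dg path algebra satisfying (F$_d$). By
Theorem~\ref{thm:normal}, this is a twisted dg preprojective algebra $\Pi$.
Quasi-isomorphisms identify the cluster dg categories and their free modules, so
$\C_{d,\dg}(\Pi)\simeq\C$ with $\Pi\mapsto U$. The converse follows from
Proposition~\ref{prop:construction} and Theorem~\ref{thm:input}(1) and (3).
\end{proof}

For part (2), let $d\geq2$ and suppose that $\Lambda=H^0\Pi$ is finite
dimensional. Then $\Pi^0=B^0$, and $\Lambda=B^0/I$ for an ideal $I$. Write
$\Lambda_\theta$ for $\Lambda$ with $B^0$ acting on the right through $\theta$.

\begin{Lem}\label{lem:top}
For finite-dimensional $\Lambda$-modules $X$, there is a natural isomorphism of
left $\Lambda$-modules
\[
\Ext^{d+1}_\Pi(X,\Pi)\cong\Lambda_\theta\otimes_{B^0}DX.
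\]
\end{Lem}
\begin{proof}
Since $X$ has projective dimension at most $d+1$, the left side equals
$\Ext^{d+1}_\Pi(X,\Lambda)$. Let $V$ be the span of the arrows of $\Pi$. For
$m\in X$ and $a\in\Pi$, put
\[
\langle m,a\rangle=ma\otimes1-m\otimes a\in X\otimes_R\Pi.
\]
Long paths kill $X$. So $m\otimes g\otimes a\mapsto\langle m,g\rangle a$
identifies the graded module $X\otimes_RV\otimes_R\Pi$ with the kernel $K$ of
$X\otimes_R\Pi\to X$. We have
$\partial\langle m,g\rangle=\langle m,\partial g\rangle$ and
\[
\langle m,g_1\cdots g_r\rangle
=\sum_i\langle mg_1\cdots g_{i-1},g_i\rangle\,g_{i+1}\cdots g_r.
\]
Filtering by the degree of $g$ shows that the cone of $K\to X\otimes_R\Pi$ is a
cofibrant resolution of $X$. Hence $\Ext^{d+1}_\Pi(X,\Lambda)$ is the cokernel
of a map
\[
\Hom_R(X\otimes_RV^{1-d},\Lambda)\longrightarrow\Hom_R(X\otimes_RV^{-d},\Lambda).
\]
The arrows of degree $1-d$ are the $x^*$ with $|x|=0$. By \eqref{eq:model}, this
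map sends $f$, up to an overall sign, to
\[
m\otimes t\longmapsto\sum_{|x|=0}\bigl(f(mx\otimes x^*)-f(m\otimes x^*)\theta(x)\bigr).
\]
The target is $\Lambda_\theta\otimes_RDX$. The image is spanned by the elements
$\lambda\otimes x\varphi-\lambda\theta(x)\otimes\varphi$ with $|x|=0$. The
cokernel is therefore $\Lambda_\theta\otimes_{B^0}DX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-realization}(2)]
As a vector space, $\Lambda_\theta\otimes_{B^0}D\Lambda$ is
$D\Lambda/\theta^{-1}(I)D\Lambda$. By Lemma~\ref{lem:top} and the duality in
Theorem~\ref{thm:input}(4), it has dimension $\dim\Lambda$. So $\theta^{-1}(I)$
annihilates the faithful $\Lambda$-module $D\Lambda$, and
$\theta^{-1}(I)\subseteq I$. These two ideals have the same finite codimension,
so they are equal. Thus $\theta$ induces an automorphism $\overline\theta$ of
$\Lambda$.

The morphisms $\tau^{\leq-i}\Pi\to\Pi$, for $i\geq1$, are cofinal among the
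morphisms to $\Pi$ in $\per\Pi$ with cone in $\pvd\Pi$. Since
$H^d\Pi=H^{d+1}\Pi=0$, we obtain
\[
\Hom_{H^0\C}(U,U[d])\cong\varinjlim_i\Hom(\tau^{\leq-i}\Pi,\Pi[d])
\cong\varinjlim_i\Ext^{d+1}_\Pi(\tau^{>-i}\Pi,\Pi).
\]
By Theorem~\ref{thm:input}(4), the layer $(H^{-j}\Pi)[j]$ has extensions with
$\Pi$ only in degree $d+1+j$. So each term on the right is
$\Ext^{d+1}_\Pi(\Lambda,\Pi)$. These isomorphisms respect both actions of
$\Lambda$, and Lemma~\ref{lem:top} gives the asserted formula.

If $H^0\C$ is $d$-Calabi--Yau, the bimodule is also isomorphic to $D\Lambda$.
Dualizing shows that $\overline\theta$ is inner.
\end{proof}

\subsection{The case $d\geq4$}

For $d\geq4$, every arrow outside $L$ has degree at most $-2$. Hence
\begin{equation}\label{eq:H0}
H^0\Pi_{d+1}(B',\theta,\omega,\rho)=H^0B.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:intro-high}]
(1) By Theorems~\ref{thm:input}(2) and~\ref{thm:normal}, we may assume that
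$A=\Pi_{d+1}(B',\theta,\omega,\rho)$. Give weight zero to the arrows of $L$,
weight one to those of $M$, and weight two to the $x^*$ and $t_v$. For degree
reasons, a path in $\omega$ has at most two arrows in $M$, and a path in
$\rho_x$ has at most one. Hence
$\partial=\partial^{(0)}+\partial^{(1)}+\partial^{(2)}$, where $\partial^{(j)}$
lowers weight by $j$. Separating $\partial^2=0$ by weight shows that
\[
\partial_s=\partial^{(0)}+s\,\partial^{(1)}+s^2\partial^{(2)}
\]
is a differential for every $s\in k$. Let $\Pi_s$ be the resulting dg algebra.

For $s\neq0$, rescaling the arrows according to their weights gives
$\Pi_s\cong A$. Neither $B$ nor the quadratic part of $\partial_st$ depends on
$s$. So every $\Pi_s$ satisfies (F$_d$) and has zeroth cohomology $H^0B$. It is
$d$-stable by Theorem~\ref{thm:input}(1). The differential of $\Pi_0$ preserves
weight.

(2) Write $\Lambda=\widehat{kQ}/I$, with $Q$ in degree zero and
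$I\subseteq J^2$, where $J$ is the arrow ideal. Choose a representative $\sigma$
of the given outer class that permutes the vertex idempotents. Lift $\sigma$ on
the arrows to an automorphism $\theta$ of $\widehat{kQ}$. Then $\theta(I)=I$.

Choose relations $r_j\in I$, each with a single source and target, that lift a
basis of $I/(JI+IJ)$. Let $L$ consist of the arrows of $Q$ and of arrows $z_j$
of degree $-1$ with $\partial z_j=r_j$. By completeness, $\partial(B^{-1})=I$,
so $H^0B=\Lambda$. Choose $\theta(z_j)\in B^{-1}$ with the same endpoints as
$\theta(r_j)$ and with $\partial\theta(z_j)=\theta(r_j)$. The linear part of
this assignment is the action of $\theta$ on $I/(JI+IJ)$, which is bijective.
Thus $\theta$ is a dg automorphism of $B$.

Take $M=\varnothing$ and $\omega=\rho=0$. By \eqref{eq:H0}, the resulting
twisted dg preprojective algebra has zeroth cohomology $\Lambda$, and
$\overline\theta=\sigma$.
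\end{proof}

\begin{Ex}[A twist that cannot be made linear]\label{ex:nonlinear}
Let $d\geq4$, $\Lambda=k[a]/(a^3)$ and $\sigma(a)=a+a^2$. Let $(\C,U)$ be the
pair provided by Theorem~\ref{thm:intro-high}(2). Any twisted dg preprojective
model of this pair has one vertex and one arrow $x$ of degree zero. As $\Lambda$
is commutative, Theorem~\ref{thm:intro-realization}(2) shows that its
$\overline\theta$ is conjugate to $\sigma$. So $\overline\theta$ is not the
identity, but it acts trivially on $\rad\Lambda/\rad^2\Lambda$. Therefore
$\theta(x)$ is not a scalar multiple of $x$ in any such model.
\end{Ex}

\end{document}
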